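# A short proof of the multi-scaling product-form limit for reflecting Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Chen, Dai and Glynn proved that, in the multi-scaling regime, the scaled stationary distribution of a reflecting Brownian motion with a $\mathcal P$-reflection matrix converges to a product of exponential laws, provided a uniform moment condition holds. We give a one-page proof from Itô's formula. In a separate argument we show that the moment condition holds for every $\mathcal P$-matrix, which answers a question left open in their paper.

## 1. The theorem and what is new

Let $\Gamma$ be a positive definite $d\times d$ covariance matrix. Let $R$ be a $d\times d$ *$\mathcal P$-matrix*, meaning that all its principal minors are positive, and write $R_j$ for its $j$th column. For $r\in(0,1)$ put $\delta=(r,r^2,\dots,r^d)$. The semimartingale reflecting Brownian motion (SRBM) with covariance $\Gamma$, drift $-R\delta$ and reflection matrix $R$ satisfies
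$$
Z(t)=Z(0)+B(t)+R\,\big(Y(t)-t\delta\big)\in\mathbb R_+^d. \tag{1}
$$
Here $B$ is a driftless Brownian motion with covariance $\Gamma$ and $B(0)=0$. Each $Y_j$ is adapted, continuous and nondecreasing, starts at $0$, and increases only when $Z_j=0$. We suppress the dependence on $r$, and all $O(\cdot)$ and $o(\cdot)$ terms refer to $r\to0$.

Let $u_k$ be the vector of the form $(w_{1k},\dots,w_{k-1,k},1,0,\dots,0)$ such that
$$
u_k\cdot R_j=0\qquad\text{for } j<k. \tag{2}
$$
It exists and is unique because the leading $(k-1)\times(k-1)$ block of $R$ is invertible. Let $D_k$ be the $k$th leading principal minor of $R$, with $D_0=1$. Adding $w_{jk}$ times row $j$ to row $k$, for each $j<k$, shows that $D_k=(u_k\cdot R_k)D_{k-1}$. Hence $u_k\cdot R_k>0$, and
$$
m_k:=\frac{u_k\cdot\Gamma u_k}{2\,u_k\cdot R_k}>0.
$$

**Theorem 1** (Guang, Chen, Dai and Glynn [9, Theorem 1]). *Suppose that for all small $r$ the SRBM has a stationary distribution $\pi$, and let $Z(0)\sim\pi$. Suppose also that, for all $j$ and $k$,*
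$$
\mathbb E\big[(r^jZ_j(0))^d\big]=O(1),\qquad 
\mathbb E\int_0^1\big(r^jZ_j(t)\big)^d\,dY_k(t)=o(r^{k-1}). \tag{M}
$$
*Then, as $r\to0$, the vector $(rZ_1(0),\dots,r^dZ_d(0))$ converges in law to a vector of independent exponential variables with means $m_1,\dots,m_d$.*

### Previous work

The multi-scale regime is due to Dai, Glynn and Xu [6], who treated generalized Jackson networks. Dai and Huo [7] extended their result to multiclass networks. Chen, Dai and Guang [3] proved process-level limits for $\mathcal M$-matrices, and Dębicki, Kriukov and Mandjes [5] treated Lévy-driven tree networks.

The only proof of Theorem 1 that I know is the original one [9, Section 4 and Appendix A]. It inserts real exponentials into the basic adjoint relationship of Harrison and Williams [10]. Since $u_k$ can have entries of both signs, these exponentials can be unbounded. The proof uses:

- a truncation by a piecewise quintic cutoff;
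- estimates of the resulting gradient and Hessian errors, which is where the $d$th moments are needed;
- a second family of test functions at the intermediate scale $r^{k+1/2}$;
- four comparisons between truncated and untruncated transforms.

Section 5 of [9] then verifies (M) separately for $\mathcal M$-matrices, for $d=2$, and for lower triangular matrices. Whether (M) holds for all $\mathcal P$-matrices is stated there as an open problem.

### What is new

**A simpler proof.** Section 2 is a complete proof of Theorem 1, and it needs none of the four ingredients above. It rests on two observations.

1. Imaginary exponentials have modulus one whatever the signs in $u_k$, so there is nothing to truncate.
2. The product form follows from a single identity, (5) below, whose right side does not involve the $k$th frequency. Letting that frequency tend to zero eliminates the unknown boundary measure.

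The proof uses (M) only through first moments. The vectors $u_k$, the way they are combined, and the idea of splitting off one coordinate at a time come from [6, 9]. Characteristic functions have been used as steady-state test functions for other queueing models; see [11, 13].

**Removal of the hypotheses.** Section 3, which is not needed for Theorem 1, replaces the three case analyses of [9] by one argument that covers every $\mathcal P$-matrix.

**Theorem 2.** *For every $\mathcal P$-matrix $R$ there is $r_0>0$ such that, for $r<r_0$, the SRBM is positive recurrent and has a unique stationary distribution. These distributions satisfy (M). Hence the conclusion of Theorem 1 holds for every $\mathcal P$-matrix, and all mixed moments converge as well.*

This contains Corollaries 1–3 of [9]. The stability statement uses the separation of scales: for $d\ge3$, a $\mathcal P$-matrix and a general $\delta>0$ need not give a positive recurrent SRBM [2].

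## 2. Proof of Theorem 1

We write $\pi(f)$ for $\int f\,d\pi$, and similarly for other measures.

**Step 1: Itô's formula.** By (M), $Z(0)$ is integrable for small $r$. By (1),
$$
Y(1)=\delta+R^{-1}\big(Z(1)-Z(0)-B(1)\big),
$$
so stationarity gives $\mathbb E\,Y_j(1)=r^j$. Thus
$$
\nu_j(f):=r^{-j}\,\mathbb E\int_0^1 f(Z(t))\,dY_j(t)
$$
defines a probability measure on the face $\{z_j=0\}$.

For $\theta\in\mathbb R^d$ let $e_\theta(z)=e^{i\theta\cdot z}$. Apply Itô's formula to $e_\theta(Z)$ on $[0,1]$ and take expectations. The stochastic integral has a bounded integrand and $Z$ is stationary, so
$$
\tfrac12(\theta\cdot\Gamma\theta)\,\pi(e_\theta)
= i\sum_{j=1}^d r^j(\theta\cdot R_j)\big[\nu_j(e_\theta)-\pi(e_\theta)\big]. \tag{3}
$$

**Step 2: a change of coordinates.** Put $X_k(z)=r^k\,u_k\cdot z=r^kz_k+\sum_{j<k}w_{jk}\,r^kz_j$. For $j<k$, (M) and Jensen's inequality give
$$
\pi(r^kz_j)=O(r^{k-j})\to0,\qquad \nu_k(r^kz_j)=o(r^{k-j-1/d})\to0.
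$$
Since $z_k=0$ under $\nu_k$, it follows that
$$
\pi\big(|X_k-r^kz_k|\big)\to0,\qquad \nu_k\big(|X_k|\big)\to0. \tag{4}
$$
So the laws of $X=(X_1,\dots,X_d)$ under $\pi$ are tight, and it suffices to identify their limit points. Fix a sequence $r\to0$ along which they converge, and let $\varphi$ be the characteristic function of the limit.

**Step 3: factorization.** Fix $k$ and real numbers $\eta_k,\dots,\eta_d$ with $\eta_k\ne0$. In (3) take
$$
\theta=\sum_{l\ge k}\eta_l\,r^lu_l=r^k\eta_ku_k+O(r^{k+1}),
\qquad\text{so that}\qquad e_\theta=\exp\Big(i\sum_{l\ge k}\eta_lX_l\Big).
$$
The terms with $j<k$ vanish by (2). The terms with $j>k$ are $O(r^{2k+1})$, because $|e_\theta|=1$. Dividing by $r^{2k}\eta_k\,(u_k\cdot R_k)$ and rearranging gives
$$
(1-im_k\eta_k)\,\pi(e_\theta)=\nu_k(e_\theta)+O(r).
$$
By (4), deleting the factor $e^{i\eta_kX_k}$ changes $\nu_k(e_\theta)$ by $o(1)$. Hence, along our sequence,
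$$
(1-im_k\eta_k)\,\varphi(0,\dots,0,\eta_k,\dots,\eta_d)
=\lim\,\nu_k\Big(\exp\Big(i\sum_{l>k}\eta_lX_l\Big)\Big). \tag{5}
$$
The right side does not involve $\eta_k$. The left side is therefore constant in $\eta_k\neq0$, and by continuity it equals its value at $\eta_k=0$. That is, for all real $\eta_k,\dots,\eta_d$,
$$
\varphi(0,\dots,0,\eta_k,\eta_{k+1},\dots,\eta_d)
=\frac{\varphi(0,\dots,0,0,\eta_{k+1},\dots,\eta_d)}{1-im_k\eta_k}.
$$
Applying this for $k=1,\dots,d$ and using $\varphi(0)=1$ gives
$$
\varphi(\eta)=\prod_{k=1}^d\frac1{1-im_k\eta_k}.
$$
This is the characteristic function of independent exponential variables with means $m_1,\dots,m_d$. ∎

## 3. The hypotheses hold for every $\mathcal P$-matrix

We bound $Z_k(t)$ path by path, by looking back to its last zero as in Loynes's treatment of a single queue [12]. The main point is Lemma 4: while the first coordinate is positive, pushing from the other faces cannot cancel its downward drift.

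Let $|\cdot|$ be the maximum norm, and put $\operatorname{osc}(f;s,t)=\max_{a,b\in[s,t]}|f(a)-f(b)|$. We omit $s,t$ when they are the endpoints of the whole domain. Constants $C$ may change from line to line. In Sections 3.1 and 3.2 they depend only on the reflection matrix.

We use two standard facts about a $\mathcal P$-matrix $S$ (see [4]):

- Its transpose, its principal submatrices and their Schur complements in $S$ are $\mathcal P$-matrices.
- There is a vector $v\ge0$ with $Sv>0$.

### 3.1 Two deterministic lemmas

An *$S$-solution* on a compact interval is a triple $(x,y,z)$ of continuous vector-valued functions such that $z=x+Sy\ge0$, each $y_j$ is nondecreasing, and $\int z_j\,dy_j=0$.

The first lemma is the classical oscillation inequality of Bernard and El Kharroubi [1]. We include a proof for completeness.

**Lemma 3.** *If $S$ is a $\mathcal P$-matrix, every $S$-solution satisfies $\operatorname{osc}y+\operatorname{osc}z\le C\operatorname{osc}x$.*

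*Proof.* It suffices to bound $\operatorname{osc}y$. Let the interval be $[s,t]$, and induct on the size of $A=\{j:y_j(t)>y_j(s)\}$. The case $A=\emptyset$ is trivial.

Otherwise each $z_j$ with $j\in A$ has a last zero. Let $\tau$ be the earliest of these last zeros. Fewer coordinates of $y$ increase on $[\tau,t]$, so the inequality holds there. Each $z_j$ with $j\in A$ vanishes somewhere in $[\tau,t]$, so $|z_A(\tau)|\le C\operatorname{osc}x$.

Choose $v\ge0$ such that all entries of $S_{AA}^{\mathsf T}v$ are at least $1$. Since $z(s)\ge0$,
$$
\sum_{j\in A}\big(y_j(\tau)-y_j(s)\big)
\le v\cdot\big(z_A(\tau)-z_A(s)-x_A(\tau)+x_A(s)\big)\le C\operatorname{osc}x.
$$
Adding the bounds on $[s,\tau]$ and $[\tau,t]$ completes the induction. ∎

**Lemma 4.** *Let $S$ be a $\mathcal P$-matrix with first column $S_1$, and let $a>0$. Let $(x,y,z)$ be an $S$-solution on $[0,T]$ with $x(t)=\xi(t)-atS_1$ and with $y_1$ constant. Then*
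$$
z_1(T)+aT\le C\big(z_1(0)+\operatorname{osc}\xi\big).
$$

*Proof.* Lemma 3 gives $z_1(T)\le z_1(0)+C(\operatorname{osc}\xi+aT)$, so it suffices to bound $aT$. Suppose no such bound holds. Rescale time by $T$ and space by $aT$, and absorb $Sy(0)$ into $\xi$. This gives a sequence of solutions with $a=T=1$ such that
$$
y^n(0)=0,\qquad y_1^n\equiv0,\qquad z_1^n(0)+\operatorname{osc}\xi^n\to0.
$$
By Lemma 3, $|y^n(t)-y^n(s)|\le C(|t-s|+\operatorname{osc}\xi^n)$. By the Arzelà–Ascoli theorem we may assume that $y^n$ converges uniformly to a nondecreasing Lipschitz function $y$. Then, uniformly in $t$,
$$
z^n(t)-z^n(0)\to\zeta(t):=Sy(t)-tS_1 .
$$
We have $\zeta_1(0)=0$. We also have $\zeta_1(1)\ge0$, because $z^n_1(1)\ge0$ and $z^n_1(0)\to0$.

Let $t\in(0,1)$ be a point where $y$ is differentiable, and put $A=\{j:\dot y_j(t)>0\}$. Note that $1\notin A$. If $j\in A$, then on any given neighbourhood of $t$ the function $y_j^n$ increases for all large $n$. So $z_j^n$ attains its global minimum, zero, in that neighbourhood. Passing to the limit, $t$ is a global minimum point of $\zeta_j$, and hence $\dot\zeta_j(t)=0$.

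This says that $S_{AA}\,\dot y_A(t)=S_{A1}$. Therefore
$$
\dot\zeta_1(t)=-\big(S_{11}-S_{1A}S_{AA}^{-1}S_{A1}\big)
=-\frac{\det S_{A\cup\{1\},A\cup\{1\}}}{\det S_{AA}}<0,
$$
where an empty determinant equals $1$. Since $\zeta$ is Lipschitz, integration gives $\zeta_1(1)<0$, a contradiction. ∎

### 3.2 A pathwise bound

In the next statement $B$ may be any continuous path with $B(0)=0$, and $(Y,Z)$ any corresponding solution of (1). Put
$$
\omega(s,t)=\operatorname{osc}(B;s,t)+|Z(0)|\,\mathbf 1_{\{s=0\}}.
$$
This quantity does not decrease when $[s,t]$ is enlarged.

**Proposition 5.** *There are $r_0\in(0,1)$ and $C>0$, depending only on $R$, with the following property. For all $r<r_0$, all $k$ and all $t\ge0$, some $s\in[0,t]$ satisfies*
$$
Z_k(t)+r^k(t-s)\le C\,\omega(s,t). \tag{6}
$$

*Proof.* We induct on $k$, removing the earlier coordinates by block Gaussian elimination (a device also used in [3]). Put
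$$
I=\{1,\dots,k-1\},\quad J=\{k,\dots,d\},\quad K=R_{JI}R_{II}^{-1},\quad S=R_{JJ}-KR_{IJ}.
$$
Terms involving $I$ are absent when $k=1$. The Schur complement $S$ is a $\mathcal P$-matrix; call its columns $S_k,\dots,S_d$. Subtracting $K$ times the $I$-rows of (1) from the $J$-rows gives
$$
Z_J(t)=\xi(t)-r^kt\,S_k+SY_J(t),
$$
where
$$
\xi(t)=\text{const}+B_J(t)-KB_I(t)+KZ_I(t)-t\sum_{l>k}r^lS_l.
$$

Let $\sigma$ be the last zero of $Z_k$ in $[0,t]$, with $\sigma=0$ if there is none. Then $Y_k$ is constant on $[\sigma,t]$ and $Z_k(\sigma)\le\omega(\sigma,t)$. Let $H$ be the maximum of $Z_j(\tau)$ over $j<k$ and $\tau\in[\sigma,t]$, with $H=0$ if $k=1$. Lemma 4, applied on $[\sigma,t]$, gives
$$
Z_k(t)+r^k(t-\sigma)\le C\big(\omega(\sigma,t)+H+r^{k+1}(t-\sigma)\big).
$$
Once $Cr\le\frac12$, the last term can be absorbed on the left:
$$
Z_k(t)+r^k(t-\sigma)\le C\big(\omega(\sigma,t)+H\big). \tag{7}
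$$
For $k=1$ this is (6).

For $k>1$, write $H=Z_j(\tau)$ with $j<k$ and $\tau\in[\sigma,t]$. By the induction hypothesis and $r^k\le r^j$, some $s'\in[0,\tau]$ satisfies
$$
H+r^k(\tau-s')\le C\,\omega(s',\tau). \tag{8}
$$
Take $s=\min(\sigma,s')$. Then $t-s\le(t-\sigma)+(\tau-s')$, and both $\omega(\sigma,t)$ and $\omega(s',\tau)$ are at most $\omega(s,t)$. So (7) and (8) give (6). ∎

### 3.3 Proof of Theorem 2

Fix $r<r_0$.

**Stability.** We use the theorem of Dupuis and Williams [8], which holds for completely-$\mathcal S$ reflection matrices and in particular for $\mathcal P$-matrices. It states that if every solution $Z$ of (1) with $B\equiv0$ tends to $0$ as $t\to\infty$, then the SRBM is positive recurrent and has a unique stationary distribution.

When $B\equiv0$, (6) forces $Z_k(t)=0$ unless $r^kt\le C|Z(0)|$. So their theorem applies. From now on $Z$ is the stationary SRBM.

**Interior moments.** We distinguish the cases $s=0$ and $s>0$ in (6), and use $\operatorname{osc}(B;s,t)\le2\max_{0\le v\le t-s}|B(t)-B(t-v)|$. This shows that $Z_k(t)$ is at most the larger of
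$$
C|Z(0)|+C\operatorname{osc}(B;0,t)-r^kt
\qquad\text{and}\qquad
\sup_{0\le v\le t}\big(2C|B(t)-B(t-v)|-r^kv\big).
$$
The first quantity tends to $-\infty$ almost surely as $t\to\infty$. By time reversal and Brownian scaling, $r^k$ times the second is stochastically dominated by
$$
\sup_{v\ge0}\big(2C|B(v)|-v\big)=\max_{j,\pm}\ \sup_{v\ge0}\big(\pm2CB_j(v)-v\big).
$$
This is a maximum of $2d$ exponential variables whose laws do not depend on $r$. Since $Z_k(t)$ has the law of $Z_k(0)$, letting $t\to\infty$ gives
$$
\mathbb P\big(r^kZ_k(0)>x\big)\le 2d\,e^{-cx}\qquad(x\ge0), \tag{9}
$$
where $c>0$ depends only on $R$ and $\Gamma$. This proves the first half of (M). As in Step 1 of Section 2, it also gives $\mathbb E\,Y_k(1)=r^k$.

**Boundary moments.** By Lemma 3, both $Y_k(1)$ and $\max_{t\le1}r^jZ_j(t)$ are at most
$$
G:=r^jZ_j(0)+C\big(1+\operatorname{osc}(B;0,1)\big).
$$
By (9), every moment of $G$ is bounded uniformly in $r<r_0$. Hölder's inequality with $p=2d$ now gives
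$$
\mathbb E\int_0^1(r^jZ_j)^d\,dY_k
\le\mathbb E\big[G^d\,Y_k(1)\big]
\le\big(\mathbb E\,G^{dp+1}\big)^{1/p}\big(\mathbb E\,Y_k(1)\big)^{1-1/p}
=O(r^{k-1/2}),
$$
since $k/p\le\frac12$. This is $o(r^{k-1})$, so (M) holds.

Theorem 1 now gives the convergence in law. The uniform tail bound (9) upgrades it to convergence of all mixed moments. ∎
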